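\documentclass[12pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bnu}{\bar\nu}
\newcommand{\tT}{\tilde T}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Bb}{{\mathcal B}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\val}{val}
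\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The number of intersections of a toric fiber with the real part}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the least number of transversal intersection points between the real part of a compact toric symplectic manifold and a Hamiltonian image of a torus fiber. We bound this number from above by a geometric cancellation procedure and from below by Floer theory. Both bounds are read off the moment polytope. They determine the number for every fiber of every toric manifold of dimension at most six, and for large classes of fibers in all dimensions. For the Clifford torus and $\RP^n$ in $\CP^n$ the answer is $2^{\lceil n/2\rceil}$. In general the number need not be a power of two, and it can be exponentially larger than the rank of the usual Floer homology: for the central fiber of a small blow-up of $(\CP^1)^n$ it is $2^n-2$.
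\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $(M^{2n},\omega)$ be a compact toric symplectic manifold with moment map $\mu$. We write its moment polytope as
\[
P=\{y\in\R^n\,:\ \ell_i(y):=\langle y,\nu_i\rangle+c_i\geq 0\,,\ i=1,\ldots,d\}\,,
\]
with one inequality for each facet $F_i$ and with each $\nu_i\in\Z^n$ primitive. Over $\interior(P)$ we use action-angle coordinates $(y,\theta)$, where $\theta\in\R^n/2\pi\Z^n$ and $\omega=dy\wedge d\theta$.

The toric structure provides two kinds of Lagrangian submanifolds: the torus fibers $T_x=\mu^{-1}(x)$, $x\in\interior(P)$, and the real part $R$, fixed by the involution that extends $\theta\mapsto-\theta$. Put $V=\Z^n/2\Z^n$, and denote by $\bar\xi\in V$ the class of $\xi\in\Z^n$. Over $\interior(P)$ the real part consists of the $2^n$ \emph{sheets}
\[
\{\theta=\pi u\}\,,\quad u\in V\,,
\]
and each sheet crosses $T_x$ once. This paper is about the following question: how many of these $2^n$ points survive every Hamiltonian isotopy? In other words, what is
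\[
m(x):=\min\left\{\sharp(\psi(T_x)\cap R)\,:\ \psi\in\Ham(M,\omega)\,,\ \psi(T_x)\pitchfork R\right\}\ ?
\]

\begin{example}\label{ex:cpn}
Let $T_x$ be the Clifford torus in $\CP^n$, so that $R=\RP^n$. That $m(x)>0$ is due to Biran--Cornea~\cite{BC}, Entov--Polterovich~\cite{EP} and Tamarkin~\cite{Ta}. Alston~\cite{Al} asked for the value of $m(x)$ and proved that $m(x)\geq 2^{\lceil n/2\rceil}$ for odd $n$. Abreu--Macarini~\cite{AM} and Alston--Amorim~\cite{AA} extended this inequality to even $n$. As far as we know, it has been shown to be optimal only for $n\leq 3$.
\end{example}

\begin{example}\label{ex:sym}
Abreu and Macarini~\cite{AM} proved that $m(x)=2^n$ for the monotone fiber of a centrally symmetric monotone polytope. They also introduced a combinatorial Floer invariant $HF(P)$, and Alston and Amorim~\cite{AA} computed the Floer complex of the pair $(R,T_x)$ in Fano toric manifolds.
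\end{example}

These results are lower bounds. To find $m(x)$ one must also be able to remove a prescribed part of the intersection, and in general one needs better lower bounds. We do both here. The first consequence answers Alston's question.

\begin{theorem}\label{thm:cpn} (Cf.\ \S~\ref{ssec:cpn}.)
For the Clifford torus in $\CP^n$ one has $m(x)=2^{\lceil n/2\rceil}$, for every $n$. For the product of the Clifford tori in $\CP^{n_1}\times\cdots\times\CP^{n_s}$, with any product toric form, one has $m(x)=\prod_k 2^{\lceil n_k/2\rceil}$.
\end{theorem}

The general results are stated in terms of a metric on the set of sheets. Fix $x\in\interior(P)$ and put $\lambda_i=\ell_i(x)$.

\begin{defn}\label{def:delta}
For $v\in V$ let
\[
\delta(v)=\min\Big\{\sum_{i\in J}\lambda_i\,:\ J\subset\{1,\ldots,d\}\,,\ \sum_{i\in J}\bnu_i=v\Big\}\,.
\]
The class $v$ is \emph{simple} if exactly one set $J$ attains the minimum and this set has one element.
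\end{defn}

\begin{defn}\label{def:matching}
A \emph{taut matching} of size $N$ consists of $2N$ distinct elements $a_1,b_1,\ldots,a_N,b_N$ of $V$ and a real function $\phi$ on them, such that:
\begin{itemize}
\item[(i)] $a_k+b_k$ is simple and $\phi(a_k)-\phi(b_k)=\delta(a_k+b_k)$, for every $k$;
\item[(ii)] $|\phi(u)-\phi(u')|<\delta(u+u')$ for any two of these elements $u\neq u'$ that do not form a pair $\{a_k,b_k\}$.
\end{itemize}
\end{defn}

Let $\Lambda$ be the Novikov field over $\overline{\mathbb F}_2$, with formal variable $Q$ and valuation $\val(Q^\lambda)=\lambda$. Call a family $A=(A_v)_{v\in V\setminus 0}$ in $\Lambda$ \emph{admissible} if $\val(A_v)\geq\delta(v)$ for all $v$, with equality when $v$ is simple. Multiplication by
\[
\partial_A=\sum_{v\neq 0}A_v\,([v]+1)
\]
is a differential on the group algebra $\Lambda[V]$. Denote its homology by $H(\partial_A)$.

\begin{theorem}\label{thm:main}
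For every compact toric symplectic manifold and every $x\in\interior(P)$:
\begin{itemize}
\item[(i)] (Cf.\ Section~\ref{sec:upper}.) If there is a taut matching of size $N$, then $m(x)\leq 2^n-2N$.
\item[(ii)] (Cf.\ Section~\ref{sec:lower}.) If $A$ is admissible, then $m(x)\geq\dim H(\partial_A)$.
\end{itemize}
\end{theorem}

Part (i) is the main new ingredient. A taut matching is a discrete Morse function in the spirit of Forman~\cite{Fo}, and the theorem says that its cancellations can be carried out by a Hamiltonian isotopy. We fold the two sheets of each pair onto each other and then pull the fold across $T_x$. Unlike McDuff's probes~\cite{McD}, this needs no long integral segment in $P$.

Part (ii) extends the Floer complexes of~\cite{Al,AM,AA}. Its proof uses the symplectic reduction argument of~\cite{AM}, together with redundant facets as in the work of Woodward and Wilson~\cite{Wo,WW}; see also~\cite{ABM}. These facets allow nonzero coefficients $A_v$ in classes $v$ that contain no normal of $P$.

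The two estimates often agree. For instance, they always detect the two largest values of $m(x)$. The first part of the next theorem extends Example~\ref{ex:sym} to a necessary and sufficient condition.

\begin{theorem}\label{thm:top} (Cf.\ \S~\ref{ssec:top}.)
\begin{itemize}
\item[(i)] If no class is simple, then $m(x)=2^n$.
\item[(ii)] If there are simple classes and $\delta$ takes its maximal value on each of them, then $m(x)=2^n-2$.
\item[(iii)] In all other cases $m(x)\leq 2^n-4$.
\end{itemize}
\end{theorem}

For the small values we order the facets by their distance to $x$. Let $\lambda^1<\cdots<\lambda^s$ be the numbers $\lambda$ at which the span of $\{\bnu_i:\lambda_i\leq\lambda\}$ grows, and let $0=V_0\subset V_1\subset\cdots\subset V_s=V$ be the successive spans. Put
\[
r_k=\dim V_k/V_{k-1}\quad\text{and}\quad I_k=\{i\,:\ \lambda_i=\lambda^k\,,\ \bnu_i\notin V_{k-1}\}\,.
\]
We say that $x$ is \emph{balanced} if, for all $k$ and $i\in I_k$, the image of $\bnu_i$ in $V_k/V_{k-1}$ lies in the span of the images of the $\bnu_j$ with $j\in I_k\setminus\{i\}$. This is a mod $2$ form of the solvability of the leading term equation of Fukaya--Oh--Ohta--Ono~\cite{FOOO}. It forces $\sharp I_k\geq r_k+1$, and we say that $x$ is \emph{minimally balanced} if moreover equality holds for all $k$.

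\begin{theorem}\label{thm:low} (Cf.\ \S~\ref{ssec:low}.)
Let $\dim M\leq 6$. If $x$ is not balanced then $m(x)=0$. If $x$ is balanced then:
\begin{itemize}
\item[-] for $n=1$, $m(x)=2$;
\item[-] for $n=2$, $m(x)=4$ if no class is simple, and $m(x)=2$ otherwise;
\item[-] for $n=3$, $m(x)$ equals $8$, $6$ or $4$ in cases (i), (ii) or (iii) of Theorem~\ref{thm:top} respectively.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:generic} (Cf.\ \S~\ref{ssec:generic}.)
In any dimension, if $x$ is minimally balanced then
\[
2^{\lceil n/2\rceil}\leq m(x)\leq\prod_{k=1}^s 2^{\lceil r_k/2\rceil}\,.
\]
In particular $m(x)=2^{\lceil n/2\rceil}$ if at most one $r_k$ is odd. If $(c_1,\ldots,c_d)$ lies outside a certain finite union of hyperplanes, then every $x\in\interior(P)$ is minimally balanced or has $m(x)=0$.
\end{theorem}

The next example shows that $m(x)$ depends on the symplectic form in a way that the usual Floer complex does not see.

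\begin{theorem}\label{thm:blowup} (Cf.\ \S~\ref{ssec:blowup}.)
Let $n\geq2$ and $0<\eps<2$, and let $M$ be the one-point blow-up of $(\CP^1)^n$ with polytope $[-1,1]^n\cap\{\sum_i y_i\geq\eps-n\}$. Then
\[
m(0)=2^n-2\ \text{ if }\ \eps\leq1\,,\qquad m(0)=2^n-4\ \text{ if }\ \eps>1\,.
\]
The complexes $\partial_A$ supported on the classes of the normals of $P$ have homology of dimension at most $2^{\lceil n/2\rceil}$.
\end{theorem}

\begin{remark}
We do not determine $m(x)$ in all cases. Remark~\ref{rmk:open} gives an example of dimension eight where we only know that $m(x)\in\{4,6\}$. We also say nothing about displacing $T_x$ from itself, or about intersections that are not transversal. For recent work on the latter see Gong~\cite{Gong}.
\end{remark}

\section{First Estimate: Folding the Real Part}
\label{sec:upper}

In this section we prove part (i) of Theorem~\ref{thm:main}. We keep $T_x$ fixed and move $R$.

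\subsection{Matchings and the polytope}

The function $\delta$ is positive on $V\setminus0$ and subadditive. It is related to the shape of $P$ through
\[
\|\xi\|:=\max_{y\in P}\,\langle x-y,\xi\rangle\,,\quad\xi\in\R^n\,.
\]
This function is subadditive, positively homogeneous and positive on $\R^n\setminus0$, and $\|\nu_i\|=\lambda_i$. It need not be even.

\begin{lemma}\label{lem:norm}\
\begin{itemize}
\item[(i)] Every $\xi\in\Z^n$ satisfies $\|\xi\|\geq\delta(\bar\xi)$. If equality holds and $\bar\xi$ is simple, with minimizing set $\{j\}$, then $\xi=\nu_j$.
\item[(ii)] If $v$ is simple and $v'\notin\{0,v\}$, then $\delta(v)<\delta(v')+\delta(v+v')$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a vertex of $P$ at which $\langle\cdot,\xi\rangle$ is minimal. Since $P$ is Delzant, $\xi=\sum m_i\nu_i$ with integers $m_i\geq0$, the sum being over the facets through that vertex. Then $\|\xi\|=\sum m_i\lambda_i$. Comparing with $J=\{i:m_i\text{ odd}\}$ gives (i).

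For (ii), take minimizing sets for $v'$ and $v+v'$. Both are nonempty, and their symmetric difference represents $v$. Equality would make them disjoint, with union a minimizing set for $v$ having at least two elements.
\end{proof}

Fix a taut matching. We first extend $\phi$ to all of $V$, one element at a time, preserving condition (ii) of Definition~\ref{def:matching}. A value at a new element $v$ can be chosen provided that
\[
\phi(u)-\delta(u+v)<\phi(u')+\delta(u'+v)
\]
for all $u,u'$ where $\phi$ is already defined. This is clear for $u=u'$. For a pair $\{a_k,b_k\}$ it follows from Lemma~\ref{lem:norm}(ii), and for other $u,u'$ from condition (ii) and subadditivity.

Let $\{j(k)\}$ be the minimizing set for $a_k+b_k$, and write
\[
\nu^k=\nu_{j(k)}\,,\quad\delta_k=\lambda_{j(k)}=\phi(a_k)-\phi(b_k)\,,\quad g_k=\ell_{j(k)}/\delta_k\,.
\]
For $u\in V$ put $\eta_u=\nu^k$ if $u=a_k$, and $\eta_u=0$ if $u$ is none of the $a_k$. Put $\hat u=u+\bar\eta_u$, so that $\phi(\hat u)=\phi(u)-\|\eta_u\|$.

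For $u\neq u'$ let $C(u,u')\subset\R^n$ be the compact set of all vectors
\begin{equation}\label{eq:C}
\sigma q+\alpha\,\eta_u-\alpha'\eta_{u'}\,,\quad\text{where}\quad\sigma=\phi(u)-\phi(u')-\alpha\|\eta_u\|+\alpha'\|\eta_{u'}\|\,,
\end{equation}
with $\|q\|\leq1$ and $\alpha,\alpha'\in[0,1]$. Note that $C(u',u)=-C(u,u')$. The following lemma is what will keep the sheets apart.

\begin{lemma}\label{lem:lattice}
If $\xi\in C(u,u')\cap\Z^n$ and $\bar\xi=u+u'$, then $(u,u',\xi)$ equals $(a_k,b_k,\nu^k)$ or $(b_k,a_k,-\nu^k)$ for some $k$.
\end{lemma}

\begin{proof}
Write $\xi$ as in~\eqref{eq:C}. Exchanging $u$ and $u'$ if necessary, assume that $\sigma\geq0$. The vector $\xi+\eta_{u'}=\sigma q+\alpha\eta_u+(1-\alpha')\eta_{u'}$ has class $u+\hat u'$. Hence
\[
\delta(u+\hat u')\leq\|\xi+\eta_{u'}\|\leq\sigma+\alpha\|\eta_u\|+(1-\alpha')\|\eta_{u'}\|=\phi(u)-\phi(\hat u')\,.
\]
This leaves two possibilities. If $u=\hat u'$, then $(u,u')=(b_k,a_k)$ for some $k$ and $\xi+\nu^k=0$. Otherwise $(u,\hat u')=(a_k,b_k)$ for some $k$ and both inequalities are equalities. Then $u'=b_k$, because $u'\neq u$, and Lemma~\ref{lem:norm}(i) gives $\xi=\nu^k$.
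\end{proof}

\subsection{Moving the sheets}

Let $f=(f_u)_{u\in V}$ be smooth functions with compact support in $\interior(P)$. Replacing each sheet $u$ of $R$ by
\[
\{\theta=\pi(u+\nabla f_u(y))\}
\]
gives an immersed Lagrangian $R_f$, which agrees with $R$ near $\mu^{-1}(\partial P)$ and crosses $T_x$ transversally once on each sheet. Two sheets $u\neq u'$ of $R_f$ meet over $y$ exactly when
\begin{equation}\label{eq:collision}
\nabla(f_u-f_{u'})(y)\ \text{ is a lattice vector of class }\ u+u'\,.
\end{equation}
A path of such families, with supports in a fixed compact set, is an exact deformation: its generating function on the sheet $u$ is $\pm\pi\dot f_u\circ\mu$. If~\eqref{eq:collision} never occurs along the path, the deformation consists of embeddings and is therefore induced by a Hamiltonian isotopy of $M$.

\subsection{Folding}

The sheets will be moved by multiples of a smoothing of the concave function
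\[
\Gamma=\min_i\,\ell_i/\lambda_i:\R^n\to\R\,,
\]
which equals $1$ at $x$ and $0$ on $\partial P$.

Choose distinct points $y_k$ in the relative interiors of the facets $F_{j(k)}$, and let $S_k$ be the segment from $y_k$ to $x$. Then $\Gamma=g_k$ on $S_k$ and on a neighborhood of $S_k\setminus\{x\}$. We use the affine coordinates $(\tau,w)$ given by
\[
y=y_k+\tau(x-y_k)+w\,,\qquad\tau=g_k(y)\,,\quad\langle w,\nu^k\rangle=0\,.
\]
Choose a tube $\{0\leq\tau\leq1+\tau_0\,,\ |w|\leq\tau_0\}$ so thin that $\Gamma=g_k$ near its part $\{\tau\leq1/2\}$ and $\Gamma>1/3$ on its part $\{\tau\geq1/2\}$. Let $\beta_k:P\to[0,1]$ be a smooth function supported in this tube, equal to $1$ near $S_k$, and with $\partial\beta_k/\partial\tau\leq0$. A product of a function of $\tau$ and a function of $w$ will do.

Let $\Gamma_\rho$ be the convolution of $\Gamma$ with an even nonnegative mollifier supported in the ball of radius $\rho$. For a constant $C_0$ independent of $\rho$,
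\[
0\leq\Gamma-\Gamma_\rho\leq C_0\rho\quad\text{and}\quad\|\nabla\Gamma_\rho\|\leq1\,.
\]
The last inequality holds because $\nabla\Gamma_\rho$ is a convex combination of the vectors $\nu_i/\lambda_i$. Choose a smooth $\kappa:[0,\infty)\to[0,3C_0\rho]$ with $0\leq\kappa'\leq1$ that is the identity on $[0,2C_0\rho]$, and set
\[
h_k=\beta_k\cdot\kappa(g_k-\Gamma_\rho)\,.
\]
For small $\rho$ we have $\Gamma_\rho=g_k$ on the part $\{\tau\leq1/2\}$ of the tube, so $h_k$ is supported in $\{\Gamma_\rho>1/4\}$. Also $h_k=g_k-\Gamma_\rho$ on a neighborhood $U_k$ of $S_k$ in $P$. The role of $h_k$ is to undo the smoothing along $S_k$.

Finally, for $0<\eps<1/8$ choose a smooth $\chi:\R\to\R$ with $0\leq\chi'\leq1$, with $\chi=0$ on $(-\infty,\eps]$ and $\chi'=1$ on $[2\eps,\infty)$. For $0\leq t<1$ and $0\leq r\leq1$ define
\begin{equation}\label{eq:f}
f_u=
\begin{cases}
t\,\big(\phi(u)\,\chi(\Gamma_\rho)+r\,\delta_k h_k\big)&\text{if }u=a_k\,,\\
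t\,\phi(u)\,\chi(\Gamma_\rho)&\text{otherwise.}
\end{cases}
\end{equation}
These functions have compact support in $\interior(P)$, since $\Gamma_\rho\leq\Gamma$.

\begin{prop}\label{prop:fold}
There is $\gamma>0$ such that the following holds for all small $\rho$, all $t<1$ close to $1$, and all $r$ and $\eps$.
\begin{itemize}
\item[(i)] If $u\neq u'$ do not form a pair $\{a_k,b_k\}$, then over every point of $\interior(P)$ the sheets $u$ and $u'$ of $R_f$ are at distance at least $\gamma$ in $\R^n/2\pi\Z^n$.
\item[(ii)] $R_f$ is embedded and Hamiltonian isotopic to $R$.
\item[(iii)] If $r=1$, then $f_{a_k}-f_{b_k}=t\,\delta_k\,\chi(g_k)$ on $U_k$.
\end{itemize}
\end{prop}

\begin{proof}
Put $q=\chi'(\Gamma_\rho)\nabla\Gamma_\rho$, so that $\|q\|\leq1$. Since $\chi'(\Gamma_\rho)=1$ on the support of $h_k$, at every point of $P$ we can write
\begin{equation}\label{eq:gradh}
\nabla h_k=\alpha_k\,(\nu^k/\delta_k-q)+\kappa(g_k-\Gamma_\rho)\,\nabla\beta_k\quad\text{with }\alpha_k\in[0,1]\,.
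\end{equation}
The last term is $O(\rho)$. Hence $t^{-1}\nabla(f_u-f_{u'})$ lies within $O(\rho)$ of $C(u,u')$, uniformly in $r$ and $\eps$. The compact sets $C(u,u')$ depend on none of the parameters, so Lemma~\ref{lem:lattice} gives (i). It also shows that, for the pair $(a_k,b_k)$, the only lattice vector that can occur in~\eqref{eq:collision} is $\nu^k$.

We now exclude this vector. We have $f_{a_k}-f_{b_k}=t\delta_k(\chi(\Gamma_\rho)+rh_k)$. Moreover
\[
\langle x-y_k,q\rangle\leq1\,,\quad\langle x-y_k,\nu^k\rangle=\delta_k\quad\text{and}\quad\langle x-y_k,\nabla\beta_k\rangle\leq0\,.
\]
Therefore~\eqref{eq:gradh} gives
\[
\langle x-y_k,\nabla(f_{a_k}-f_{b_k})\rangle\leq t\delta_k\big((1-r\alpha_k)+r\alpha_k\big)<\delta_k=\langle x-y_k,\nu^k\rangle\,.
\]
So $R_f$ is embedded for all $r$, and we may decrease $r$ to $0$. When $r=0$ and $\phi(u)\geq\phi(u')$, we have for every $t\in[0,1)$ that
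\[
\|\nabla(f_u-f_{u'})\|\leq t\,(\phi(u)-\phi(u'))<\delta(u+u')\,.
\]
By Lemma~\ref{lem:norm}(i) this rules out~\eqref{eq:collision}. We may therefore decrease $t$ to $0$, which proves (ii).

For (iii), consider a point of $U_k$. If $\Gamma_\rho\geq2\eps$ there, then $\chi(\Gamma_\rho)+g_k-\Gamma_\rho=\chi(g_k)$. If not, then $h_k=0$ and so $\Gamma_\rho=g_k$.
\end{proof}

\subsection{Retracting the folds}

Fix $\rho$ and take $r=1$. As $(t,\eps)\to(1,0)$, the sheets $a_k$ and $b_k$ collapse over $U_k$ onto a Lagrangian half-space. We will slide the boundary of this half-space past $T_x$.

Let $\Theta_k(y,\theta)=(y,\theta+\pi\nabla f_{b_k}(y))$. This is a Hamiltonian diffeomorphism of $M$ that preserves $T_x$. The Lagrangian $\Theta_k^{-1}(R_f)$ is given by the functions $f_u-f_{b_k}$.

Consider the coordinates $(z,w,\vartheta)$, with $z=X+iY\in\C$, $\langle w,\nu^k\rangle=0$ and $\langle x-y_k,\vartheta\rangle=0$, defined by
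\[
y=y_k+\frac{|z|^2}{2\delta_k}\,(x-y_k)+w\,,\qquad\theta=\pi b_k+\arg(z)\,\nu^k+\vartheta\,.
\]
In them $\omega=dX\wedge dY+dw\wedge d\vartheta$. They extend smoothly over $z=0$, by the normal form along a facet: the toric normal coordinate equals $z$ times a smooth unimodular function of $\vartheta$. Put $\varrho_k=\sqrt{2\delta_k}$. We obtain a Darboux chart around $\{|z|\leq\varrho_k,\ w=0,\ \vartheta=0\}$, in which
\[
T_x=\{|z|=\varrho_k\,,\ w=0\}\,.
\]
The direction $x-y_k$ need not be rational, because $\vartheta$ is small.

Take a box
\[
\Bb_k=\{-\eps_0\leq X\leq\varrho_k+\eps_0\,,\ |Y|,|w|,|\vartheta|\leq\eps_0\}
\]
lying over $U_k$. Given small neighborhoods of the points $y_k$, we can choose $\eps_0$, independently of $t$ and $\eps$, so that every point of $\Bb_k$ satisfies at least one of the following conditions:
\begin{itemize}
\item[(a)] it lies over the given neighborhood of $y_k$;
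\item[(b)] its coordinate $\theta$ is at distance less than $\gamma/2$ from $\pi b_k$.
\end{itemize}

\begin{lemma}\label{lem:box}
For a suitable choice of $\eps_0$, the sets $\Theta_k(\Bb_k)$ are pairwise disjoint, and $\Theta_k^{-1}(R_f)$ meets $\Bb_k$ only in the closure of the sheets $a_k$ and $b_k$.
\end{lemma}

\begin{proof}
For $l\neq k$ the segment $S_l$ does not contain $y_k$. So we may assume that no point of $\Bb_l$ lies over the neighborhood in (a). A point common to $\Theta_k(\Bb_k)$ and $\Theta_l(\Bb_l)$ would then be at distance less than $\gamma/2$ from both sheets $b_k$ and $b_l$. This contradicts Proposition~\ref{prop:fold}(i).

Let $u\notin\{a_k,b_k\}$. By the same proposition, the sheet $u$ of $\Theta_k^{-1}(R_f)$ contains no point satisfying (b). Near $y_k$ all the $h_l$ vanish and $\Gamma_\rho=g_k$, so there this sheet has $\theta\in\pi u+\R\nu^k$. As $\nu^k$ is primitive and $u+b_k\notin\{0,\bnu^k\}$, this circle is disjoint from the circle $\pi b_k+\R\nu^k$. Hence the sheet, and its closure, miss the points with small $\vartheta$ that satisfy (a).
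\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Proposition~\ref{prop:fold}(iii), in $\Bb_k$ the sheets $b_k$ and $a_k$ of $\Theta_k^{-1}(R_f)$ are
\[
\{\arg z=0\,,\ \vartheta=0\}\quad\text{and}\quad\Big\{\arg z=-\pi\Big(1-t\,\chi'\big(|z|^2/2\delta_k\big)\Big)\,,\ \vartheta=0\Big\}\,.
\]
Together with Lemma~\ref{lem:box}, this shows that $\Theta_k^{-1}(R_f)\cap\Bb_k$ lies in any given neighborhood of
\[
\Sigma_k=\Bb_k\cap\{X\geq0\,,\ Y=0\,,\ \vartheta=0\}
\]
once $(t,\eps)$ is close enough to $(1,0)$.

Take a Hamiltonian supported in the interior of $\Bb_k$ that equals $\zeta(X,w)\,Y$ near $\{Y=0,\vartheta=0\}$, where $\zeta\geq0$ and $\zeta(X,0)>0$ for $0\leq X\leq\varrho_k$. Its flow preserves $\{Y=0,\vartheta=0\}$ and, up to the direction of time, restricts there to the flow of $\zeta\,\partial/\partial X$. After a long enough time it gives a map $\psi_k$ that preserves $w$ on $\Sigma_k$ and sends $\Sigma_k\cap\{w=0\}$ into $\{X>\varrho_k\}$. Thus $\psi_k(\Sigma_k)\cap T_x=\emptyset$, and by compactness $\psi_k$ sends a whole neighborhood of $\Sigma_k$ off $T_x$.

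The maps $\psi_k$ do not depend on $(t,\eps)$, which we now choose close to $(1,0)$. The Hamiltonian diffeomorphisms $\Theta_k\psi_k\Theta_k^{-1}$ have disjoint supports. The $k$-th one removes the two points of $R_f\cap T_x$ on the sheets $a_k$ and $b_k$, creates no new intersection, and is the identity near the other points. Applying all of them to $R_f$ gives a Hamiltonian image of $R$ that meets $T_x$ transversally in $2^n-2N$ points.
\end{proof}

\section{Second Estimate: Redundant Facets}
\label{sec:lower}

In this section we prove part (ii) of Theorem~\ref{thm:main}. The Floer theory takes place in a complex vector space, so it needs no Fano condition and no virtual techniques.

\subsection{Combinatorial complexes}

In terms of a basis $e_1,\ldots,e_n$ of $V$ and the elements $X_i=[e_i]+1$,
\[
\Lambda[V]=\Lambda[X_1,\ldots,X_n]/(X_1^2,\ldots,X_n^2)\,.
\]
Every element $\partial$ of the maximal ideal $\mm$ has square zero, because the characteristic is $2$. Multiplication by $\partial$ has homology $H(\partial)=\ker\partial/\im\partial$, of dimension $2^n-2\rank\partial$. Since $[v]+1\equiv\sum v_iX_i$ modulo $\mm^2$,
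\begin{equation}\label{eq:critical}
\partial_A\in\mm^2\quad\Longleftrightarrow\quad\sum_v A_v\,v=0\ \text{ in }V\otimes\Lambda\,.
\end{equation}
The next lemma is an elementary form of Kn\"orrer periodicity~\cite{Kn}.

\begin{lemma}\label{lem:knorrer}
If $\partial\in\mm^2$ then $\dim H(\partial)\geq2^{\lceil n/2\rceil}$.
\end{lemma}

\begin{proof}
For $n\leq1$ we have $\partial=0$. Let $n\geq2$. Adding a generic multiple of $X_1X_2$ does not decrease the rank, so we may assume that $X_1X_2$ occurs in $\partial$. Write
\[
\partial=B_0X_1X_2+B_1X_1+B_2X_2+B_3=(B_0X_1+B_2)(X_2+B_1/B_0)+\partial'\,,
\]
where the $B_i$ and $\partial'=B_3+B_1B_2/B_0$ involve only $X_3,\ldots,X_n$. Here $B_0$ is a unit, $B_1,B_2\in\mm$ and $\partial'\in\mm^2$. The two factors lie in $\mm$, so they square to zero and can replace $X_1,X_2$ as generators. Multiplication by $X_1X_2$ on the algebra in two variables has homology of dimension $2$. The K\"unneth formula gives $\dim H(\partial)=2\dim H(\partial')$, and we conclude by induction.
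\end{proof}

\subsection{Equivariant Floer homology in $\C^D$}

Let $G$ be a subgroup of the group $\{\pm1\}^D$ of sign changes of $\C^D$. Denote by $\sigma_i\in\{\pm1\}^D/G$ the class of the $i$-th sign change.

\begin{prop}\label{prop:floer}
Let $\tT=\{|z_i|^2=2\lambda_i\,,\ i=1,\ldots,D\}$ with all $\lambda_i>0$. Let $\tpsi$ be generated by a compactly supported $G$-invariant Hamiltonian, with $\tpsi(\tT)\pitchfork\R^D$. Then, for any $\alpha_i\in\Lambda$ with $\val(\alpha_i)=\lambda_i$,
\[
\frac{\sharp(\tpsi(\tT)\cap\R^D)}{\sharp G}\geq\dim H\Big(\sum_i\alpha_i([\sigma_i]+1)\Big)\,,
\]
where the homology is taken on $\Lambda[\{\pm1\}^D/G]$.
\end{prop}

\begin{proof}
On the torus $\tT/\{\pm1\}^D$ take the rank one local system whose holonomy along the $i$-th positive half-circle is $\alpha_iQ^{-\lambda_i}$. These holonomies have valuation zero. Pull the local system back to $\tT$.

Consider the Floer complex generated by the Hamiltonian chords from $\R^D$ to $\tT$, for a nondegenerate, compactly supported, $G$-invariant Hamiltonian. We use $G$-invariant almost complex structures $J_t$ that are standard outside a compact set and at the end $t=1$, which is mapped to $\tT$. A strip of energy $E$ has weight $Q^{E/\pi}$ times the parallel transport along its boundary on $\tT$. The construction follows Oh~\cite{Oh}, and we check the points that are specific to our situation.

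\emph{Compactness.} The maximum principle for $|z|^2$ keeps the strips in a bounded set. There are no holomorphic spheres, and no holomorphic discs on $\R^D$. The only possible bubbles are standard holomorphic discs on $\tT$. These are products of Blaschke products, they are regular, and the nonconstant ones have Maslov index at least $2$~\cite{CO}. Exactly $D$ discs of index $2$ pass through each point of $\tT$, and their weights are $\alpha_1^2,\ldots,\alpha_D^2$.

\emph{Transversality.} The group $G$ acts freely near $\tT$, hence also on the chords. So every strip enters the open set where the action is free, and no strip is a translate of its image under a nontrivial element of $G$. The argument of~\cite{FHS} therefore achieves regularity with $G$-invariant data; compare~\cite[\S5c]{KS}. The same applies to continuation maps and their homotopies, for which we again keep $J$ standard along $t=1$.

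A bubble lowers the index of a strip by at least $2$. So bubbles play no role in the differential $\mathsf d$, in the continuation maps, in the proof that these commute with $\mathsf d$, or in the chain homotopies. They contribute only to the square of the differential, as index $2$ discs attached to a trivial strip. This gives
\[
\mathsf d^2=W^2\cdot\mathrm{id}\,,\quad\text{where }W=\sum_i\alpha_i\,.
\]
In characteristic $2$ the operator $\partial=\mathsf d+W$ has square zero, and $\partial L+L\partial=\mathsf dL+L\mathsf d$ for every linear map $L$. Hence the continuation maps are $G$-equivariant homotopy equivalences for $\partial$. They descend to the $G$-coinvariants, whose $\partial$-homology is therefore independent of the Hamiltonian.

For the Hamiltonian generating $\tpsi^{-1}$, the space of coinvariants has dimension $\sharp(\tpsi(\tT)\cap\R^D)/\sharp G$. For the zero Hamiltonian and the standard complex structure, it is $\Lambda[\{\pm1\}^D/G]$. In this case the strips are products of strips in $\C$, and they are regular. A strip of index one is a half-disc of area $\pi\lambda_i$ in one factor and is constant in the others. From each generator there is exactly one such strip for each $i$. It changes the $i$-th sign and has weight $\alpha_i$. Thus $\partial=\sum_i\alpha_i([\sigma_i]+1)$.
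\end{proof}

\subsection{Symplectic reduction}\label{ssec:red}

Add to $\ell_1,\ldots,\ell_d$ any affine functions $\ell_{d+1},\ldots,\ell_D$ that have integral gradients $\nu_i$ and are strictly positive on $P$. Let $K$ be the kernel of the map $\T^D\to\T^n$ defined by the $\nu_i$, and let
\[
Z=\{z\in\C^D\,:\ |z_i|^2=2\ell_i(y)\text{ for some }y\in P\text{ and all }i\}\,.
\]
The torus $K$ acts freely on $Z$ and $Z/K=M$. Indeed, the additional coordinates do not vanish on $Z$, and making them real and positive gives back Delzant's construction. The preimage of $T_x$ is the product torus $\tT=\{|z_i|^2=2\ell_i(x)\}$. The map $Z\cap\R^D\to R$ is a covering with group $G=K\cap\{\pm1\}^D$. Moreover $\{\pm1\}^D/G=V$, with $\sigma_i=\bnu_i$.

A Hamiltonian on $M$ lifts to a compactly supported $K$-invariant Hamiltonian on $\C^D$, and such a Hamiltonian descends to every smooth reduced space. If $\tpsi$ covers $\psi$, then $\tpsi(\tT)$ is the full preimage of $\psi(T_x)$. Hence, as observed in~\cite[\S3]{AM},
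\begin{equation}\label{eq:count}
\sharp(\tpsi(\tT)\cap\R^D)=\sharp G\cdot\sharp(\psi(T_x)\cap R)\,.
\end{equation}
The covering also identifies the intersections of the tangent spaces. So one of these intersections is transversal exactly when the other is.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that $\psi(T_x)$ meets $R$ transversally in $m$ points. We first shrink the polytope. Lift $\psi$ to $\tpsi$ on $\C^d$. For small $\eps>0$, the image under $\tpsi$ of the torus $\{|z_i|^2=2(\lambda_i-\eps)\}$ is still transversal to $\R^d$, with the same number of intersection points. Reducing at the level of this torus gives the toric manifold with polytope $P^\eps=\{\ell_i-\eps\geq0\}$. In it, a Hamiltonian image of the fiber over $x$ meets the real part transversally in $m$ points.

For each $v\neq0$ that has a minimizing set $J$ with $\sharp J\geq2$, choose one such set and add two copies of the function
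\[
\sum_{i\in J}\ell_i-\eps\,.
\]
It is at least $\eps$ on $P^\eps$, its gradient has class $v$, and its value at $x$ is $\delta(v)-\eps$. We now have $D$ functions, and we write their values at $x$ as $\lambda_i-\eps$. Among the indices with $\bnu_i=v$, all satisfy $\lambda_i\geq\delta(v)$. Equality holds for exactly one of them if $v$ is simple, and for at least two if it is not.

It follows that, for any admissible $A$, there are $\alpha_i\in\Lambda$ with
\[
\val(\alpha_i)=\lambda_i\quad\text{and}\quad\sum_{\bnu_i=v}\alpha_i=A_v\ \text{ for all }v\neq0\,.
\]
If $v$ is simple, solve for the one coefficient of valuation $\delta(v)$. If it is not, use that every element of valuation at least $\delta(v)$ is a sum of two elements of valuation exactly $\delta(v)$, the residue field being infinite.

Now apply \S~\ref{ssec:red} to $P^\eps$ and these $D$ functions, and Proposition~\ref{prop:floer} to the coefficients $Q^{-\eps}\alpha_i$. By~\eqref{eq:count} we get $m\geq\dim H(Q^{-\eps}\partial_A)=\dim H(\partial_A)$.
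\end{proof}

\begin{remark}\label{rmk:product}
For a product of toric manifolds, $m(x,x')\leq m(x)\,m(x')$. Admissible families on the factors give an admissible family on the product, supported on $(V\oplus0)\cup(0\oplus V')$, and its homology is the tensor product of the two homologies. So if the bound of Theorem~\ref{thm:main}(ii) is attained for $x$ and for $x'$, then $m(x,x')=m(x)\,m(x')$.
\end{remark}

\section{First Application: Large Values and Low Dimensions}
\label{sec:app1}

\subsection{Application 1}\label{ssec:top}

We prove Theorem~\ref{thm:top}. If no class is simple, then $A=0$ is admissible and $m(x)=2^n$.

Suppose that $v$ is simple. The pair $(a_1,b_1)=(0,v)$, with $\phi(0)=\delta(v)$ and $\phi(v)=0$, is a taut matching. So $m(x)\leq2^n-2$. If $\delta$ takes its maximal value $\delta_{\max}$ on every simple class, then the constant family $A_{v'}=Q^{\delta_{\max}}$ is admissible. It gives
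\[
\partial_A=Q^{\delta_{\max}}\sum_{v'\in V}[v']\,,
\]
which has rank one. Hence $m(x)=2^n-2$.

In the remaining case there are a simple class $v$ and a class $v'$ with $\delta(v')>\delta(v)$. Take
\[
(a_1,b_1)=(0,v)\,,\quad(a_2,b_2)=(v+v',v')\,,\quad\phi(a_k)=\delta(v)\,,\quad\phi(b_k)=0\,.
\]
Since $a_1+b_2=a_2+b_1=v'$, this is a taut matching, and $m(x)\leq2^n-4$.

\subsection{Application 2}\label{ssec:low}

We need the following consequence of Theorem~\ref{thm:main}, valid in all dimensions.

\begin{prop}\label{prop:balanced}
If $x$ is balanced then $m(x)\geq2^{\lceil n/2\rceil}$. Otherwise $m(x)=0$.
\end{prop}

\begin{proof}
Suppose that $x$ is balanced. Choose in each $I_k$ a subset that gives a basis of $V_k/V_{k-1}$. The union $B$ of these subsets gives a basis of $V$. For $i\notin B$ and $b\in B$ put
\[
\alpha_i=\zeta_iQ^{\lambda_i}\quad\text{and}\quad\alpha_b=\sum_{i\notin B}(\bnu_i)_b\,\alpha_i\,,
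\]
where the $\zeta_i\in\overline{\mathbb F}_2$ are generic and $(\bnu_i)_b$ is the $b$-th coordinate of $\bnu_i$. Let $b\in I_k$. If $(\bnu_i)_b\neq0$, then $\bnu_i\notin V_{k-1}$ and so $\lambda_i\geq\lambda^k$. Since $x$ is balanced, $(\bnu_i)_b\neq0$ for some $i\in I_k\setminus B$. Therefore $\val(\alpha_b)=\lambda_b$. The family $A_v=\sum_{\bnu_i=v}\alpha_i$ is admissible and satisfies $\sum A_vv=0$. Now use~\eqref{eq:critical} and Lemma~\ref{lem:knorrer}.

Suppose that $x$ is not balanced. Then there are an index $j$ and a linear form $L:V\to\{0,1\}$ with $L(\bnu_j)=1$ and $L(\bnu_i)=0$ for all $i\neq j$ with $\lambda_i\leq\lambda_j$. The class $\bnu_j$ is simple with $\delta(\bnu_j)=\lambda_j$, and $\delta(v)>\lambda_j$ for every other $v$ with $L(v)=1$. So the pairs $(a,a+\bnu_j)$ with $L(a)=1$, together with $\phi=\lambda_jL$, form a taut matching of size $2^{n-1}$.
\end{proof}

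Theorem~\ref{thm:low} follows by combining this proposition with Theorem~\ref{thm:top}.

\begin{example}
The monotone fibers of $\CP^2$ and of its monotone blow-ups at one and two points have $m=2$. Those of $\CP^1\times\CP^1$ and of the monotone blow-up of $\CP^2$ at three points have $m=4$.
\end{example}

\subsection{Application 3}\label{ssec:blowup}

We prove Theorem~\ref{thm:blowup}. At $x=0$ the facets with normals $\pm e_i$ have $\lambda=1$, and the facet with normal $(1,\ldots,1)$ has $\lambda=n-\eps$. Let $e_0\in V$ be the class of this last normal, and let $|v|$ be the number of nonzero coordinates of $v$. Then $\delta(v)=|v|$ for $v\neq e_0$ and $\delta(e_0)=n-\eps$. The only simple class is $e_0$.

If $\eps\leq1$, then $\delta$ is maximal at $e_0$ and Theorem~\ref{thm:top} gives $m(0)=2^n-2$. If $\eps>1$, the same theorem gives $m(0)\leq2^n-4$. In this case put $A_v=Q^{n-\eps}$ when $|v|\equiv n$ modulo $2$, and $A_v=0$ otherwise. This family is admissible, and $\partial_A$ is a multiple of the sum of the elements in a coset of a subgroup of index two. So $\partial_A$ has rank $2$ and $m(0)=2^n-4$.

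Finally, let $A$ be admissible and supported on $e_0,e_1,\ldots,e_n$. If $\partial_A\notin\mm^2$, then $\partial_A$ can be taken as one of the generators $X_i$, and $H(\partial_A)=0$. Otherwise all the $A_{e_i}$ are equal, by~\eqref{eq:critical}. Up to a scalar, $\partial_A$ is then an admissible differential for the Clifford torus in $\CP^n$. Its homology has dimension at most $2^{\lceil n/2\rceil}$ by Theorems~\ref{thm:main}(ii) and~\ref{thm:cpn}, the latter being proved below.

\section{Second Application: Small Values}
\label{sec:app2}

The results of this section rest on one explicit matching. Let $e_1,\ldots,e_r$ be the standard basis of $E=\Z_2^r$ and let $e_0=e_1+\cdots+e_r$. Call two elements of $E$ \emph{adjacent} if they differ by one of $e_0,\ldots,e_r$.

\begin{lemma}\label{lem:circuit}
There are disjoint pairs $(a_1,b_1),\ldots,(a_N,b_N)$ in $E$, covering all but $2^{\lceil r/2\rceil}$ elements, such that $a_l+b_l\in\{e_1,\ldots,e_r\}$ for all $l$, and such that $l\leq l'$ whenever $a_l$ is adjacent to $b_{l'}$.
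\end{lemma}

\begin{proof}
For $r\leq1$ take no pairs. For $r\geq2$ write $E=\Z_2^2\oplus E'$ and $e_0=(1,1,e_0')$, and let $(a_l',b_l')$ be the pairs given by induction in $E'$. Take the pairs of the first kind
\[
\big((0,0,v),(1,0,v)\big)\,,\quad v\in E'\,,
\]
and the pairs of the second kind and index $l$
\[
\big((\iota,1,a_l'),(\iota,1,b_l')\big)\,,\quad\iota\in\Z_2\,.
\]
They leave twice as many elements uncovered as in $E'$. Draw an arrow from a pair $(a,b)$ to a different pair $(a^*,b^*)$ when $a$ is adjacent to $b^*$. It is enough to show that there is no directed cycle.

There is no arrow between two pairs of the first kind. An arrow between two pairs of the second kind preserves $\iota$ and, by induction, strictly increases the index. Consider now the pair of the first kind labelled by $v$. An arrow into it from a pair of index $l$ requires $a_l'\in\{v,v+e_0'\}$. An arrow out of it to a pair of index $l'$ requires $b_{l'}'\in\{v,v+e_0'\}$. If both occur, then $a_l'+b_{l'}'=e_0'$, so $l\leq l'$. Moreover $l\neq l'$: pairs exist in $E'$ only if $\dim E'\geq2$, and then $e_0'$ is not a basis vector. So along any directed path the indices of the successive pairs of the second kind strictly increase.
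\end{proof}

\subsection{Application 4}\label{ssec:generic}

We prove Theorem~\ref{thm:generic}. The lower bound is contained in Proposition~\ref{prop:balanced}.

Let $x$ be minimally balanced. The $r_k+1$ images in $V_k/V_{k-1}$ of the $\bnu_i$, $i\in I_k$, satisfy exactly one linear relation, and it involves all of them. Omit one index from each $I_k$. The remaining $\bnu_i$ form a basis of $V$ and split it as $E_1\oplus\cdots\oplus E_s$, with $E_k\cong V_k/V_{k-1}$. Under this isomorphism the images of the $\bnu_i$, $i\in I_k$, are the vectors $e_0,\ldots,e_{r_k}$. Apply Lemma~\ref{lem:circuit} to each $E_k$.

For $u=(u^1,\ldots,u^s)\in V$, let $k(u)$ be the largest $k$ such that $u^k$ belongs to a pair in $E_k$. It is defined for all but $\prod_k2^{\lceil r_k/2\rceil}$ elements. With $k=k(u)$, pair $u$ with the element obtained by replacing $u^k$ by its partner. For a small $\eps>0$ put
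\[
\phi(u)=\frac{\lambda^k}{2}+l\eps\ \text{ if }u^k=a_l\,,\qquad\phi(u)=-\frac{\lambda^k}{2}+l\eps\ \text{ if }u^k=b_l\,.
\]
We check that this is a taut matching. Take two distinct paired elements $u,u'$ with $\phi(u)\geq\phi(u')$, and let $j$ be the largest index with $u^j\neq u'^j$. A set $J$ representing $u+u'$ contains some $i$ with $\bnu_i\notin V_{j-1}$. Hence $\delta(u+u')\geq\lambda^j$, and only sets $J=\{i\}$ with $i\in I_j$ can give equality. When $r_j\geq2$ the vectors $e_0,\ldots,e_{r_j}$ are distinct, so each basis vector of $E_j$ is simple with $\delta=\lambda^j$. This proves condition (i) of Definition~\ref{def:matching}.

If $k(u)>j$ or $k(u')>j$, then $\phi(u)=\phi(u')$. Otherwise $\phi(u)-\phi(u')<\lambda^j$ for small $\eps$, except possibly when $k(u)=k(u')=j$, $u^j=a_l$ and $u'^j=b_{l'}$. In that case
\[
\phi(u)-\phi(u')=\lambda^j+(l-l')\eps\,.
\]
If $\delta(u+u')>\lambda^j$, this is less than $\delta(u+u')$ for small $\eps$. If $\delta(u+u')=\lambda^j$, then $u+u'=\bnu_i$ for some $i\in I_j$. So $a_l$ is adjacent to $b_{l'}$ and $l\leq l'$. If moreover $l=l'$, then $\bnu_i$ is the basis vector $a_l+b_l$, and $u,u'$ are partners. This proves condition (ii), and the upper bound follows.

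For the last statement, let $x$ be balanced but not minimally balanced. The equalities among the $\ell_i(x)$ within each $I_k$ give $\sum_k(\sharp I_k-1)>n$ independent linear conditions on the vector $(\ell_i(x))_i\in\R^d$. This vector differs from $(c_i)_i$ by an element of a fixed $n$-dimensional subspace. So $(c_i)_i$ lies in a proper subspace of $\R^d$, and only finitely many such subspaces arise. The points that are not balanced are covered by Proposition~\ref{prop:balanced}.

\subsection{Application 5}\label{ssec:cpn}

The center of the simplex is minimally balanced, with $s=1$ and $r_1=n$. Theorem~\ref{thm:generic} and Remark~\ref{rmk:product} now give Theorem~\ref{thm:cpn}.

The same argument applies near the exceptional divisor of a small toric blow-up of any compact toric manifold at a fixed point, when $n\geq2$. In suitable coordinates the relevant facets are given by $y_i\geq0$ and $\sum y_i\geq\eps$. These $n+1$ facets are the closest ones to $x=\frac{\eps}{n-1}(1,\ldots,1)$, and they are all at the same distance from it. Hence $m(x)=2^{\lceil n/2\rceil}$.

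\begin{remark}
In $\CP^n$ the minimum is even attained by a unitary transformation. Let $n=2k$, and consider the Lagrangian subspace of $\C^{2k+1}$ formed by the vectors
\[
\Big(\frac{\bar w_0+w_1}{\sqrt2},\frac{\bar w_0-w_1}{\sqrt2},\ldots,\frac{\bar w_{k-1}+w_k}{\sqrt2},\frac{\bar w_{k-1}-w_k}{\sqrt2},\bar w_k\Big)\,,\quad w_0\in\R\,,\ w_1,\ldots,w_k\in\C\,.
\]
All the entries have modulus one exactly when $|w_j|=1$ and $\mathrm{Re}(w_{j-1}w_j)=0$ for all $j$. This system has $2^{k+1}$ solutions, all nondegenerate, which give $2^k$ points of $\CP^{2k}$. For $n=2k+1$, append one real coordinate.
\end{remark}

\subsection{Application 6}

Following Dimitroglou Rizell and Evans~\cite{DRE}, say that a Lagrangian \emph{surplusects} another if it meets it more often than its Hamiltonian isotopy class requires.

\begin{cor}
Let $n\geq2$. Every Hamiltonian image $L$ of the Clifford torus in $\CP^n$ surplusects $g\,\RP^n$ for a set of $g\in U(n+1)$ of positive measure.
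\end{cor}

\begin{proof}
We use Goldstein's argument~\cite{Go}. For Lagrangians $L,L'\subset\CP^n$, the average of $\sharp(L\cap gL')$ over $U(n+1)$ equals $(n+1)\vol(L)\vol(L')/\vol(\RP^n)^2$. For $L'=L$ this average is at least $2^n$, by Floer theory~\cite{CO}. So for $L'=\RP^n$ it is at least $\sqrt{(n+1)2^n}$. This exceeds $2^{\lceil n/2\rceil}$, which by Theorem~\ref{thm:cpn} is the required number.
\end{proof}

\begin{remark}\label{rmk:open}
Here is a case that we cannot decide. Take $P=[-1,1]^4\cap\{\sum y_i\geq-\lambda\}$ with $1<\lambda<2$, and $x=0$. This point is balanced, so $m(0)\geq4$. The five pairs $(a,a+e_0)$ with $a\in\{0,e_1,\ldots,e_4\}$, and with $\phi(a)=\lambda$ and $\phi(a+e_0)=0$, form a taut matching. So $m(0)\leq6$. We do not know whether the answer is $4$ or $6$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABM} M.~Abreu, M.~S.~Borman and D.~McDuff, \emph{Displacing Lagrangian toric fibers by extended probes}, Algebr. Geom. Topol. {\bf 14} (2014), 687--752.

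\bibitem{AM} M.~Abreu and L.~Macarini, \emph{Remarks on Lagrangian intersections in toric manifolds}, Trans. Amer. Math. Soc. {\bf 365} (2013); arXiv:1105.0640.

\bibitem{Al} G.~Alston, \emph{Lagrangian Floer homology of the Clifford torus and real projective space in odd dimensions}, J. Symplectic Geom. {\bf 9} (2011); arXiv:0902.0197.

\bibitem{AA} G.~Alston and L.~Amorim, \emph{Floer cohomology of torus fibers and real Lagrangians in Fano toric manifolds}, Int. Math. Res. Not. (2012); arXiv:1003.3651.

\bibitem{BC} P.~Biran and O.~Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. {\bf 13} (2009), 2881--2989.

\bibitem{CO} C.-H.~Cho and Y.-G.~Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. {\bf 10} (2006), 773--814.

\bibitem{DRE} G.~Dimitroglou Rizell and J.~D.~Evans, \emph{Lagrangian surplusection phenomena}, arXiv:2408.14883.

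\bibitem{EP} M.~Entov and L.~Polterovich, \emph{Rigid subsets of symplectic manifolds}, Compos. Math. {\bf 145} (2009), 773--826.

\bibitem{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. {\bf 80} (1995), 251--292.

\bibitem{Fo} R.~Forman, \emph{Morse theory for cell complexes}, Adv. Math. {\bf 134} (1998), 90--145.

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian Floer theory on compact toric manifolds I}, Duke Math. J. {\bf 151} (2010), 23--174.

\bibitem{Go} E.~Goldstein, \emph{Some estimates related to Oh's conjecture for the Clifford tori in $\CP^n$}, arXiv:math/0311460.

\bibitem{Gong} W.~Gong, \emph{Two degenerate intersections of Clifford tori in $S^2\times S^2$ and $\CP^2$}, arXiv:2610.02965.

\bibitem{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. {\bf 15} (2002), 203--271.

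\bibitem{Kn} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. {\bf 88} (1987), 153--164.

\bibitem{McD} D.~McDuff, \emph{Displacing Lagrangian toric fibers via probes}, Low-dimensional and symplectic topology, Proc. Sympos. Pure Math. {\bf 82}, Amer. Math. Soc., 2011, 131--160.

\bibitem{Oh} Y.-G.~Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I}, Comm. Pure Appl. Math. {\bf 46} (1993), 949--993; addendum, {\bf 48} (1995), 1299--1302.

\bibitem{Ta} D.~Tamarkin, \emph{Microlocal condition for non-displaceability}, arXiv:0809.1584.

\bibitem{WW} G.~Wilson and C.~Woodward, \emph{Quasimap Floer cohomology for varying symplectic quotients}, Canad. J. Math. {\bf 65} (2013), 467--480.

\bibitem{Wo} C.~Woodward, \emph{Gauged Floer theory of toric moment fibers}, Geom. Funct. Anal. {\bf 21} (2011), 680--749.

\end{thebibliography}

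\end{document}
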